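# Decomposable product systems over cones: classification up to isomorphism

Claude

*Autonomous unpublished manuscript*

**Abstract.** Namitha and Sundar showed that a decomposable product system over a cone is determined, up to a multiplier twist, by a pure isometric representation and an admissible cohomology class. We weaken their hypothesis and complete the classification. A product system is decomposable as soon as one interior fibre is spanned by decomposable vectors. Such systems are classified up to isomorphism by linear data with explicit relations. For every pure isometric representation we compute the cohomology group, the admissible classes, and the twists that leave a system unchanged.

## 1. Background and results

### Setting

Let $P\subset\mathbb R^d$ be a closed convex cone with $P-P=\mathbb R^d$ and $P\cap-P=\{0\}$. Write $x\le y$ if $y-x\in P$, and fix an interior point $e$ of $P$. Let $\Lambda^2$ be the space of real alternating bilinear forms on $\mathbb R^d$. Hilbert spaces are separable, and inner products are linear in the first variable.

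A *product system* is a Borel field $(E(a))_{a\in P}$ of nonzero Hilbert spaces with an associative Borel product inducing unitaries $E(a)\otimes E(b)\to E(a+b)$. Their isomorphism classes correspond to cocycle conjugacy classes of $E_0$-semigroups [MS]. A *twist* multiplies the product by a *multiplier*, that is, a Borel $\mathbb T$-valued 2-cocycle on $P$. Two systems are *projectively isomorphic* if they are isomorphic after a twist.

A nonzero $u\in E(c)$ *factors at* $a$, where $0\le a\le c$, if it is the product of a vector of $E(a)$ and a vector of $E(c-a)$. Let $D(c)$ be the set of vectors that factor at every such $a$. The system is *decomposable* if

- **(D1)** $D(a)$ is total in $E(a)$ for every $a\in P$;
- **(D2)** $D(a)D(b)=D(a+b)$ for all $a,b\in P$.

Write $\mathcal F(\mathcal K)$ for the symmetric Fock space and $\varepsilon(f)$ for the exponential vectors. A *coherent vector* is a nonzero multiple of some $\varepsilon(f)$. The Weyl operators satisfy
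$$W(\xi)\varepsilon(f)=e^{-\|\xi\|^2/2-\langle f,\xi\rangle}\varepsilon(f+\xi),\qquad W(\xi)W(\zeta)=e^{i\operatorname{Im}\langle\xi,\zeta\rangle}W(\xi+\zeta).$$

Let $V$ be a strongly continuous isometric representation of $P$ that is *pure*, meaning $\bigcap_a\operatorname{ran}V_a=0$. Put $\mathcal H_a=\ker V_a^*$. A *2-cocycle* for $V$ is a Borel family $\Gamma(a,b)\in\mathcal H_b$ with
$$\Gamma(a,b+c)+V_b\Gamma(b,c)=\Gamma(a,b)+V_b\Gamma(a+b,c).\tag{1}$$
Two cocycles are *cohomologous* if, for some Borel family $\xi_a\in\mathcal H_a$,
$$V_a(\Gamma'-\Gamma)(a,b)=\xi_{a+b}-\xi_a-V_a\xi_b.\tag{2}$$
The classes form the space $H^2(P,V)$.

The CCR system of $V$ has fibres $\mathcal F(\mathcal H_a)$ and product $\varepsilon(f)\odot\varepsilon(g)=\varepsilon(f+V_ag)$. For Borel $\alpha:P\times P\to\mathbb T$, consider the product
$$u\cdot u'=\alpha(a,b)\,u\odot W(\Gamma(a,b))u'.$$
It is associative exactly when
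$$\frac{\alpha(a,b)\alpha(a+b,c)}{\alpha(a,b+c)\alpha(b,c)}=e^{i\operatorname{Im}\langle\Gamma(a,b+c),V_b\Gamma(b,c)\rangle}.\tag{3}$$
The resulting system is denoted $E^{(\alpha,\Gamma,V)}$. The cocycle $\Gamma$ is *admissible* if such an $\alpha$ exists.

### Previous results

Arveson proved that every decomposable one-parameter system is a CCR system [A, Chapters 5–6]. Sundar proved this over cones for systems with a unit [S]. He asked whether (D2) is automatic, and imposed it as an axiom. The best general result known to me is the following.

**Theorem (Namitha–Sundar [NS, Theorems 1.1, 1.2 and Proposition 4.1]).** *Each $E^{(\alpha,\Gamma,V)}$ is decomposable, and $D(a)$ is its set of coherent vectors. Every decomposable system is isomorphic to one of this form. The pair $(V,[\Gamma])$, up to unitary equivalence, is a complete invariant for projective isomorphism.*

In [NS], the space $H^2(P,V)$ and its admissible part are computed only for shift semigroups of transitive actions. For isomorphism, the last remark of [NS, §4] gives an equation between cochains, whose phase condition is left unresolved.

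On the side of isometric representations, Sarkar and Sundar constructed irreducible examples of every index [SS]. For $P=\mathbb R_+^d$, Bhattacharyya, Rastogi, Sinha and Vijaya Kumar gave a model through cogenerators [BRSV]. They also described $V$ by self-adjoint and positive matrices when its diagonal shift has finite multiplicity, leaving the analogous description in infinite multiplicity open.

### New results

**Theorem A.** *Let $E$ be a product system over $P$. Suppose there are $c\in P$, a nonempty open set $O\subset\mathbb R^d$ contained in $P\cap(c-P)$, and a total set of vectors in $E(c)$ that factor at every point of $O$. Then $E$ is decomposable.*

*In particular, (D2) is redundant, and (D1) is needed at only one interior point.*

We next describe the classifying data. A **boundary triple** $(K,\rho,B)$ consists of:

- a strongly continuous unitary representation $\rho(x)=e^{iH(x)}$ of $\mathbb R^d$ on a Hilbert space $K$, with $H(e)=0$;
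- a linear map $B$ from $\mathbb R^d$ to the bounded self-adjoint operators on $K$, with $B(e)=1$ and $B(a)\ge0$ for $a\in P$.

These are required to satisfy
$$[B(x),B(y)]=0,\qquad [H(x),B(y)]=[H(y),B(x)].\tag{4}$$
The second identity is meant in the sense of forms on $\mathcal D=\operatorname{dom}|H|$. Here $|H|=(\sum_jH(e_j)^2)^{1/2}$, and $e_1,\dots,e_d$ is the standard basis.

A **drift** is a real-linear map $v:\mathbb R^d\to K$ with $v(e)=0$ and
$$\langle v(y),H(x)k\rangle=\langle v(x),H(y)k\rangle\qquad(k\in\mathcal D).\tag{5}$$
For a drift $v$ and $\eta\in K$, define alternating forms
$$\Omega_v(x,y,z)=\operatorname{Im}\big(\langle B(z)v(x),v(y)\rangle+\langle B(x)v(y),v(z)\rangle+\langle B(y)v(z),v(x)\rangle\big),$$
$$\{\eta,v\}(x,y)=\operatorname{Im}\big(\langle B(y)\eta,v(x)\rangle-\langle B(x)\eta,v(y)\rangle\big).$$

A **datum** $\mathfrak d=(K,\rho,B,v,\theta)$ consists of a boundary triple, a drift with $\Omega_v=0$, and a form $\theta\in\Lambda^2$. Section 5 assigns to it an explicit decomposable product system $E(\mathfrak d)$.

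**Theorem B.** *Every system satisfying the hypothesis of Theorem A is isomorphic to some $E(\mathfrak d)$.*

*Moreover, $E(\mathfrak d)\cong E(\mathfrak d')$ if and only if there are a unitary $U:K\to K'$ and $\eta\in\mathcal D'$ such that*
$$\rho'=U\rho U^*,\quad B'=UBU^*,\quad v'=Uv-iH'(\cdot)\eta,\quad \theta'=\theta+\{\eta,Uv+v'\},$$
*where the bracket uses $B'$. Omitting the last equation gives the criterion for projective isomorphism.*

Theorem 3.2 shows that boundary triples classify all pure isometric representations of $P$, with no restriction on multiplicity. For a triple, let $K_0$ be the space of $\rho$-fixed vectors, $\Pi$ the projection onto $K_0$, and $K_1=K_0^\perp$.

**Theorem C.** *Let $V$ be any pure isometric representation, with boundary triple $(K,\rho,B)$.*

1. *There is an isomorphism*
$$H^2(P,V)\cong\operatorname{Hom}_{\mathbb R}(\mathbb R^d/\mathbb Re,K_0)\oplus\big(K_1/\operatorname{ran}|H|\big).$$
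2. *A class $(\ell,[w])$ is admissible if and only if $\Omega_\ell=0$. In particular, all classes are admissible if $d\le2$ or $K_0=0$.*
3. *For an admissible class $(\ell,[w])$, the isomorphism classes within the corresponding projective class form an affine space over $\Lambda^2/N_\ell$, where*
$$N_\ell=\big\{\{\eta,\ell\}:\eta\in K_0\big\}.$$
*We have $N_\ell=0$ if and only if $\ell=0$.*
4. *Let $d\ge2$. If $|H|$ has a bounded inverse, every $E^{(\alpha,\Gamma,V)}$ is projectively isomorphic to the CCR system of $V$. Otherwise there are continuum many pairwise non-projectively-isomorphic systems $E^{(\alpha,\Gamma,V)}$.*

For two parameters, all relations among the data disappear.

**Corollary D.** *Decomposable product systems over $\mathbb R_+^2$ are classified by quadruples $(H,B,v,\theta)$. Here $H$ is any self-adjoint operator on a Hilbert space $K$, $0\le B\le1$, $v\in K$ and $\theta\in\mathbb R$. Two quadruples give isomorphic systems exactly when, for some unitary $U$ and some $\eta\in\operatorname{dom}H'$,*
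$$H'=UHU^*,\quad B'=UBU^*,\quad v'=Uv-iH'\eta,\quad\theta'=\theta+\operatorname{Im}\langle\eta,Uv+v'\rangle.$$

We use the structure theorem of [NS] as an input. Section 2 uses the idea of continuous logarithms from [A, S]. The form of the generators in Section 3 appears in [BRSV] for matrices. Section 4 is an inflation–restriction argument, and Section 5 uses integration over simplices as in van Est's theorem.

## 2. Proof of Theorem A

We use Arveson's theorem in the following form ([A, Chapter 6]; see [S, §2] for the last assertion).

> If the decomposable vectors of a one-parameter product system are total in one fibre at positive time, then the system is isomorphic to $(\mathcal F(L^2([0,t],N)))_{t>0}$ for some Hilbert space $N$, possibly zero. Its decomposable vectors are then exactly the coherent vectors.

Let $R(a)\supset D(a)$ be the set of vectors in $E(a)$ that factor at $ra$ for all $r\in[0,1]$.

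**Step 1: restriction to rays.** A nonzero vector of $X\otimes Y\otimes Z$ that is an elementary tensor for both bracketings is a product of three vectors. So if $u\in E(c)$ factors at $x$ and $y$ with $x\le y$, then
$$u=u(0,x)\,u(x,y)\,u(y,c),$$
with factors unique up to scalars. If $u$ factors at every point of the order interval between $x$ and $y$, then $u(x,y)\in D(y-x)$. If $u$ runs through a total set, so does $u(x,y)$.

Since $P$ is pointed, $O$ contains an order interval from some $x$ to $x+c_0$, where $c_0$ is a small positive multiple of $e$. Hence $D(a)$ is total whenever $0\le a\le c_0$. Arveson's theorem therefore applies to every ray $t\mapsto E(ta)$. In particular, for every $a\in P$, the set $R(a)$ is total and $R(a)=R(a/n)^n$.

**Step 2: if $a,b\in P$ and $a+b\le c_0$, then $R(a)R(b)=R(a+b)$.** Now write $c=a+b$, and fix a unit vector $w\in D(c)$. For $u,u'\in D(c)$ and $0\le x\le y\le c$, put
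$$X_{u,u'}(x,y)=\frac{\langle u(x,y),u'(x,y)\rangle\,\|w(x,y)\|^2}{\langle u(x,y),w(x,y)\rangle\,\langle w(x,y),u'(x,y)\rangle}.$$
In the Fock model of the ray through $y-x$, the three vectors are multiples of some $\varepsilon(f),\varepsilon(f'),\varepsilon(h)$. Thus $X_{u,u'}$ is well defined and nonzero, and
$$X_{u,u'}\big(x,x+r(y-x)\big)=\exp\int_0^r\langle f(t)-h(t),f'(t)-h(t)\rangle\,dt.\tag{6}$$
Also $X_{u,u'}(0,y)=X_{u,u'}(0,x)X_{u,u'}(x,y)$.

It follows that $L_u(x)=\log X_{u,u}(0,x)$ is real, increasing, and continuous along each segment with comparable endpoints. By (6) and Cauchy–Schwarz,
$$|X_{u,u'}(x,y)-1|\le\exp\sqrt{(L_u(y)-L_u(x))(L_{u'}(y)-L_{u'}(x))}-1.\tag{7}$$

On $[0,1]^2$, the function $L_u(sa+tb)$ is increasing and continuous in each variable, hence jointly continuous. Comparing two nearby points with their coordinatewise minimum, (7) shows that $X_{u,u'}(0,sa+tb)$ is jointly continuous too. It therefore has a continuous logarithm on the square that vanishes at $(0,0)$.

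Arveson's theorem gives two unitaries $\Phi_j:E(c)\to\mathcal F(\mathcal K_j)$. The first comes from the ray through $c$ and carries $R(c)$ onto the coherent vectors. The second comes from $E(c)\cong E(a)\otimes E(b)$ and carries $R(a)R(b)$ onto the coherent vectors. Both sets contain $D(c)$. After composing with Weyl operators and phases, we have $\Phi_jw=\varepsilon(0)$ and
$$\Phi_ju=\langle u,w\rangle\,\varepsilon(f_j(u))\qquad(u\in D(c)).$$

Use (6) to evaluate the logarithm at $(1,1)$, first along the diagonal of the square and then along two sides. This gives
$$\langle f_1(u),f_1(u')\rangle=\langle f_2(u),f_2(u')\rangle.$$
Since $D(c)$ is total, $f_j(D(c))$ is total in $\mathcal K_j$. So there is a unitary $Y$ with $Yf_1=f_2$, and then $\mathcal F(Y)\Phi_1=\Phi_2$. As $\mathcal F(Y)$ maps coherent vectors onto coherent vectors, $R(c)=R(a)R(b)$.

**Step 3.** Let $a,b\in P$ be arbitrary. For large $n$, Step 2 gives
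$$R(a/n)R(b/n)=R((a+b)/n)=R(b/n)R(a/n).$$
Taking $n$-th powers gives $R(a+b)=R(a)R(b)$. Hence $R(c)=D(c)$ for every $c\in P$, and (D1) and (D2) follow. ∎

Consequently, decomposability over $P$, over its interior, and over any closed spanning subcone are equivalent. In one direction this is Theorem A. In the other, the decomposable vectors for the smaller semigroup lie between $D(a)$ and $R(a)$, which coincide. For the interior, this avoids the multiparameter structure theory used for that purpose in [NS, §4].

## 3. Pure isometric representations

Given $\rho$ and linear maps $B,v$, define the strong integrals
$$Q(x)=\int_0^1\rho(tx)B(x)\rho(tx)^*\,dt,\qquad\gamma(x)=\int_0^1\rho(tx)v(x)\,dt.\tag{8}$$

**Lemma 3.1.** *The second identity in (4), and the identity (5), are respectively equivalent to*
$$Q(x+y)=Q(x)+\rho(x)Q(y)\rho(x)^*,\qquad\gamma(x+y)=\gamma(x)+\rho(x)\gamma(y).\tag{9}$$
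*When these hold, $Q$ and $\gamma$ are Lipschitz, with strongly continuous derivatives $dQ_z=\rho(z)B(\cdot)\rho(z)^*$ and $d\gamma_z=\rho(z)v(\cdot)$.*

*Proof.* The identities (9) say that the 1-forms $\rho(z)B(dz)\rho(z)^*$ and $\rho(z)v(dz)$ integrate to zero around every triangle. Their coefficients against vectors of the dense $\rho$-invariant space $\mathcal D$ are scalar $C^1$ forms. The second identity in (4), and (5), say exactly that these forms are closed. The last assertion follows from (8) and (9). ∎

Put $\hat f(z)=\int e^{izt}f(t)\,dt$. This transform identifies $L^2(\mathbb R_+,K)$ with the $K$-valued Hardy space of the upper half-plane. Let $S_t$ denote right translation by $t$.

**Theorem 3.2.** *For every boundary triple, the formulas*
$$\widehat{V_af}(z)=M_a(z)\hat f(z),\qquad M_x(z)=\exp i\big(H(x)+zB(x)\big)$$
*define a pure isometric representation on $L^2(\mathbb R_+,K)$. Every pure isometric representation is unitarily equivalent to one of these. The unitary intertwiners between two of them are exactly the operators $1\otimes U$, where $U$ is a unitary intertwining the triples.*

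*Proof.* **Construction.** The Dyson series gives
$$M_x(z)=\sum_{n\ge0}(iz)^nQ_n(x)\rho(x),\qquad Q_n(x)=\int_{0<t_1<\dots<t_n<1}B_{t_1}\cdots B_{t_n}\,dt,$$
where $B_t=\rho(tx)B(x)\rho(tx)^*$. Here $Q_0=1$, $Q_1=Q$ and $\|Q_n(x)\|\le\|B(x)\|^n/n!$. Thus $M_x(z)$ is entire in $z$ and strongly continuous in $x$. Moreover, $t^{-n}Q_n(tx)\to B(x)^n/n!$ strongly as $t\to0$.

Fix real $s$ and write $M_x$ for the unitary $M_x(s)$. Expand $M_{tx}M_{ty}-M_{t(x+y)}$ in powers of $s$. The terms of degrees 0 and 1 vanish, by (9). Those of degree at least 3 sum to $O(t^3)$ in norm. The term of degree 2 is $O(t^2)$ in norm. Divided by $t^2$, it converges strongly to
$$-s^2\big(\tfrac12B(x)^2+B(x)B(y)+\tfrac12B(y)^2-\tfrac12B(x+y)^2\big)=0.$$

Put $X=M_{x/n}$ and $Y=M_{y/n}$. Then $n^2[X,Y]$ is bounded and tends strongly to zero, hence uniformly on compact subsets of $K$. For $k\in K$,
$$[M_x,M_y]k=\sum_{j,l=0}^{n-1}X^jY^l[X,Y]\,Y^{n-1-l}X^{n-1-j}k.$$
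The vectors to which $[X,Y]$ is applied lie in the compact set $\{M_{ry}M_{r'x}k:r,r'\in[0,1]\}$. So $[M_x,M_y]=0$ for all $x,y$. Consequently
$$M_xM_y=(XY)^n=M_{x+y}+O(1/n),$$
and $M_xM_y=M_{x+y}$.

For $a\in P$ and $\operatorname{Im}z\ge0$, the operator $i(H(a)+zB(a))$ is dissipative. Hence $M_a$ is an inner function, and $V$ is an isometric representation. It is strongly continuous by dominated convergence on the real line. It is pure because $V_{te}=S_t$.

**Converse.** Let $V$ be pure. Since $\mathbb R_+e$ is cofinal, the semigroup $(V_{te})$ is pure. By Cooper's theorem [C], we may assume that $V_{te}=S_t$ on some $L^2(\mathbb R_+,K)$.

Extend $V_a$ to an isometry of $L^2(\mathbb R,K)$ by $\widetilde V_aS_{-t}f=S_{-t}V_af$. It is unitary, since $\widetilde V_a\widetilde V_{te-a}=S_t$ for large $t$. Setting $\widetilde V_x=S_{-t}\widetilde V_{x+te}$ for large $t$ gives a strongly continuous unitary representation of $\mathbb R^d$ commuting with translations.

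Use the norm $|x|=\min\{r\ge0:re\pm x\in P\}$. Both $\widetilde V_x$ and its adjoint map $L^2([t,\infty),K)$ into $L^2([t-|x|,\infty),K)$. Thus $\widetilde V_x$ enlarges supports by at most $|x|$ on either side. Its scalar coefficients are therefore convolutions with distributions supported in $[-|x|,|x|]$.

Let $M_x(s)$ be the Fourier multiplier of $\widetilde V_x$. By the Paley–Wiener–Schwartz theorem, $\langle M_x(\cdot)k,k'\rangle$ is entire of exponential type at most $|x|$. It is bounded by $\|k\|\|k'\|$ on $\mathbb R$. Bernstein's inequality then shows that $M_x$ is an entire operator-valued function with
$$\|M_x^{(n)}(s)\|\le|x|^n\qquad(s\in\mathbb R).\tag{10}$$
By continuity in $s$, the map $x\mapsto M_x(s)$ is a unitary representation for every real $s$. It is strongly continuous, because as $x\to0$,
$$\|(M_x(s)-1)k\|\le|x|\,\|k\|+\int_s^{s+1}\|(M_x(s')-1)k\|\,ds'\longrightarrow0.$$

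Define $\rho(x)=M_x(0)=e^{iH(x)}$ and $Q(x)=-iM_x'(0)\rho(x)^*$. Then $Q(x)$ is self-adjoint, $\|Q(x)\|\le|x|$, and the first identity of (9) holds. Hence $Q$ is Lipschitz.

Apply Rademacher's theorem to the coefficients of $Q$ against a countable dense subset of $K$. It shows that $Q$ is differentiable in the weak operator topology at some point. By (9), it is then differentiable everywhere, with derivative $\rho(z)B(\cdot)\rho(z)^*$ at $z$, where $B=dQ_0$. Thus $Q$ is given by (8), and Lemma 3.1 yields the second identity of (4). From $M_{te}(s)=e^{its}$ we get $H(e)=0$ and $B(e)=1$.

By (10),
$$\|M_{tx}(s)-(1+isQ(tx))\rho(tx)\|\le s^2t^2|x|^2/2.$$
So for $k\in\operatorname{dom}H(x)$, the derivative of $M_{tx}(s)k$ at $t=0$ is $i(H(x)+sB(x))k$. A self-adjoint operator has no proper self-adjoint extension, so $M_x(s)=\exp i(H(x)+sB(x))$.

As $n\to\infty$, the operators $M_{x/n}(ns)=\exp i(H(x)/n+sB(x))$ converge strongly to $e^{isB(x)}$, since the generators converge on the core $\operatorname{dom}H(x)$. Hence the $B(x)$ commute.

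For $a\in P$, the function $M_a$ is a contractive multiplier of the Hardy space, and
$$\|M_a(i\epsilon)^*k\|^2=\|k\|^2-2\epsilon\langle Q(a)k,k\rangle+O(\epsilon^2).\tag{11}$$
Thus $Q(a)\ge0$, and so $B(a)=\lim_{t\downarrow0}Q(ta)/t\ge0$.

**Intertwiners.** A unitary intertwining two shift semigroups has the form $1\otimes U$. It intertwines the representations exactly when $U$ intertwines all the $M_x(s)$. This holds exactly when $U$ intertwines $\rho$ and $B$. ∎

## 4. Cocycles

Let $V$ be as in Theorem 3.2. Put $p_a=1-V_aV_a^*$ and $\mathcal L=L^2_{\rm loc}([0,\infty),K)$.

The union of the spaces $\mathcal H_a$ is the space of compactly supported $L^2$ functions, and $V_a\mathcal H_b\subset\mathcal H_{a+b}$. By duality, $V_a^*$ extends to $\mathcal L$, and $p_a$ extends to a map $\mathcal L\to\mathcal H_a$. On $\mathcal L$ we have
$$p_{a+b}=p_a+V_ap_bV_a^*.\tag{12}$$
Every family $\xi_a\in\mathcal H_a$ with $p_a\xi_{a+b}=\xi_a$ has the form $\xi_a=p_ag$ for a unique $g\in\mathcal L$. Such a family is continuous.

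Identify $K$ with the constant functions in $\mathcal L$. Then
$$V_a^*k=\rho(a)^*k,\qquad\langle p_ak,p_ak'\rangle=\langle Q(a)k,k'\rangle.\tag{13}$$
The first identity follows from $\widehat{V_af}(0)=\rho(a)\hat f(0)$ for compactly supported $f$. For the second, put $k_\epsilon(t)=e^{-\epsilon t}k$. Then $V_a^*k_\epsilon=(M_a(i\epsilon)^*k)_\epsilon$, so
$$\|p_ak_\epsilon\|^2=\frac{\|k\|^2-\|M_a(i\epsilon)^*k\|^2}{2\epsilon}.$$
Let $\epsilon\downarrow0$, use (11), and polarize.

For a drift $v$, with $\gamma$ as in (8), define
$$\Gamma_v(a,b)=p_b\,\rho(a)^*\gamma(a).$$

**Proposition 4.1.** *Each $\Gamma_v$ is a 2-cocycle, and every 2-cocycle is cohomologous to some $\Gamma_v$. For $\Gamma=\Gamma_v$ and $\Gamma'=\Gamma_{v'}$, the solutions of (2) are exactly the families*
$$\xi_a=p_a\eta,\qquad\text{where }\eta\in\mathcal D\text{ and }v'=v-iH(\cdot)\eta.$$

*Proof.* Apply $p_b$ and $V_b^*$ to (1), and use (12). This shows that the 2-cocycles are exactly the families $\Gamma(a,b)=p_b\phi_a$, where $\phi:P\to\mathcal L$ is Borel and
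$$\phi_{a+b}=\phi_b+V_b^*\phi_a.\tag{14}$$
In the same way, (2) holds exactly when $\xi_a=p_ag$ for some $g\in\mathcal L$ with $\phi'_a-\phi_a=V_a^*g-g$. By (9) and (13), the map $\phi_a=\rho(a)^*\gamma(a)$ satisfies (14).

Now let $\phi$ be any Borel solution of (14). Arveson's theorem [A, Theorem 5.3.2] states that every Borel 1-cocycle for left translation on $\mathcal L$ is a coboundary. So $\phi_{te}=S_t^*g-g$ for some $g\in\mathcal L$. Subtracting $V_a^*g-g$, we may assume $\phi_{te}=0$.

Using (14) in both orders gives $\phi_a=\phi_{a+te}=S_t^*\phi_a$. Hence $\phi_a$ is a constant function. The map $\gamma(a)=\rho(a)\phi_a\in K$ satisfies (9) on $P$.

Thus $a\mapsto(k\mapsto\rho(a)k+\gamma(a))$ is a Borel homomorphism from $P$ into the Polish group of affine isometries of $K$. It extends to a Borel homomorphism of $\mathbb R^d=\bigcup_n(P-ne)$, which is automatically continuous. So $\gamma$ extends to a continuous solution of (9) vanishing on $\mathbb Re$.

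Choose $\chi\in C_c^\infty(\mathbb R^d)$ with integral 1, and put $k=\int\chi(y)\gamma(y)\,dy$. Then
$$\gamma(x)+\rho(x)k-k=\int\chi(y)\gamma(x+y)\,dy-k$$
is a smooth solution of (9) vanishing on $\mathbb Re$, and it gives a cohomologous 2-cocycle. It has the form (8), with $v$ its derivative at 0. By Lemma 3.1, $v$ is a drift.

Finally, suppose $V_a^*g-g=\rho(a)^*(\gamma'(a)-\gamma(a))$. Taking $a=te$ shows that $g$ is a constant $\eta$. The equation becomes $\gamma'(a)-\gamma(a)=\eta-\rho(a)\eta$. Differentiating along the rays of $P$ gives $\eta\in\mathcal D$ and $v'=v-iH(\cdot)\eta$. Integration gives the converse. ∎

Taking $v=v'=0$ identifies $K_0$ with the space of additive cocycles of $V$. So $\dim K_0$ is the index of $V$ in the sense of [SS].

## 5. Solving the admissibility equation

For self-adjoint $C$, put $m(k,k',C)=\operatorname{Im}\langle Ck,k'\rangle$. This expression is real-trilinear and antisymmetric in $k,k'$. It is invariant under the simultaneous action of a unitary on its three arguments. Extend it to differential forms by the wedge product.

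Write $\gamma_j=\gamma(x_j)$, and take $(x_0,x_1,x_2,x_3)=(0,a,a+b,a+b+c)$. By (9), (12) and (13), the right side of (3) for $\Gamma_v$ is $e^{iT(a,b,c)}$, where
$$\begin{aligned}T(a,b,c)&=\operatorname{Im}\langle Q(c)\rho(a+b)^*\gamma(a),\rho(b)^*\gamma(b)\rangle\\&=m\big(\gamma_1-\gamma_0,\ \gamma_2-\gamma_1,\ Q(x_3)-Q(x_2)\big).\end{aligned}\tag{15}$$

For arbitrary points $x_0,x_1,x_2$, define integrals over oriented affine simplices:
$$I(x_0,x_1,x_2)=\int_{[x_0,x_1,x_2]}m(\gamma-\gamma_0,d\gamma,dQ),$$
$$J(x_0,x_1,x_2)=\int_{[x_1,x_2]}m(\gamma_1-\gamma_0,\gamma-\gamma_1,dQ).$$
By (9), both are invariant under simultaneous translation of the points. Put
$$\beta_v(a,b)=(I-J)(0,a,a+b).$$
This function is continuous. Since $\gamma$ and $Q$ are Lipschitz,
$$\beta_v(a,b)=O\big((|a|+|b|)^3\big).\tag{16}$$

**Proposition 5.1.** *We have*
$$\beta_v(a,b)+\beta_v(a+b,c)-\beta_v(a,b+c)-\beta_v(b,c)=T(a,b,c)-\tfrac13\Omega_v(a,b,c).\tag{17}$$
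*The cocycle $\Gamma_v$ is admissible if and only if $\Omega_v=0$.*

*Proof.* Abbreviate $x_j$ to $j$. Write $\delta F=F(123)-F(023)+F(013)-F(012)$, and put
$$Z=\int_{[123]}m(\gamma_1-\gamma_0,d\gamma,dQ).$$
Stokes' theorem on $[0123]$ gives
$$\delta I=\int_{[0123]}m(d\gamma,d\gamma,dQ)-Z.$$
Put $\sigma_{ij}=m(\gamma_j-\gamma_i,\gamma-\gamma_j,dQ)$. Stokes' theorem on $[123]$ gives $Z=\int_{[23]-[13]+[12]}\sigma_{01}$. Therefore
$$\begin{aligned}\delta J&=\int_{[23]}(\sigma_{12}-\sigma_{02}+\sigma_{01})-Z\\&=\int_{[23]}m(\gamma_1-\gamma_0,\gamma_2-\gamma_1,dQ)-Z=T-Z.\end{aligned}$$
Both uses of Stokes' theorem are valid for arbitrary smooth maps $\gamma,Q$. They pass to our maps by mollification, because the mollified derivatives are uniformly bounded and converge strongly at each point.

By Lemma 3.1 and unitary invariance, $m(d\gamma,d\gamma,dQ)$ is the constant 3-form $2\Omega_v$. Its integral over $[0123]$ is $\frac13\Omega_v(a,b,c)$. The left side of (17) is $\delta J-\delta I$, which proves (17).

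If $\Omega_v=0$, then $e^{i\beta_v}$ solves (3).

For the converse, let $\operatorname{Alt}$ denote the signed sum over the six permutations of $(a,b,c)$. It annihilates the left side of (17), whatever the function $\beta_v$ is. Hence
$$\operatorname{Alt}T=2\Omega_v.\tag{18}$$
If (3) has a solution, the same cancellation gives $e^{i\operatorname{Alt}T}=1$ on $P^3$. The trilinear form $\Omega_v$ then takes values in $\pi\mathbb Z$ on $P^3$, so it is zero. ∎

**Definition.** For a datum $\mathfrak d=(K,\rho,B,v,\theta)$, with $V$ as in Theorem 3.2, set
$$E(\mathfrak d)=E^{(\alpha,\Gamma_v,V)},\qquad\alpha=\exp i\big(\beta_v+\tfrac12\theta\big).$$

## 6. Proof of Theorem B

Every Borel multiplier on $P$ extends to a Borel multiplier on $\mathbb R^d$ [LR]. By Bargmann's classification of the latter [V, Chapter VII], it has the form
$$\omega(a,b)=e^{i\tau(a,b)/2}\frac{z_{a+b}}{z_az_b},\tag{19}$$
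with $\tau\in\Lambda^2$ and $z:P\to\mathbb T$ Borel. Since $\omega(a,b)/\omega(b,a)=e^{i\tau(a,b)}$, the multiplier is a coboundary exactly when $\tau=0$.

We also need one computation. Suppose (2) holds, and let $\cdot$ and $\cdot'$ be the products defined by $(\alpha,\Gamma)$ and $(\alpha',\Gamma')$. The Weyl relations give
$$(W(\xi_a)u)\cdot'(W(\xi_b)u')=\frac{\alpha'(a,b)}{\alpha(a,b)}\,e^{-i\kappa(a,b)}\,W(\xi_{a+b})(u\cdot u'),\tag{20}$$
where
$$\kappa(a,b)=\operatorname{Im}\langle\xi_{a+b},V_a\Gamma(a,b)\rangle+\operatorname{Im}\langle\xi_b,\Gamma'(a,b)\rangle.$$
Taking $\alpha'=\alpha e^{i\kappa}$ transports one product to the other. In particular, admissibility depends only on the cohomology class.

**Existence.** By Theorem A and the Namitha–Sundar theorem, $E\cong E^{(\alpha,\Gamma,V)}$. By Theorem 3.2, Proposition 4.1 and (20), we may assume that $V$ comes from a boundary triple and that $\Gamma=\Gamma_v$. Proposition 5.1 shows that $\Omega_v=0$ and that $\alpha e^{-i\beta_v}$ is a multiplier. By (19), multiplying the fibres by suitable phases gives $E\cong E(\mathfrak d)$.

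**The form of an isomorphism.** This step follows [G] and [NS]. Let $\Psi:E(\mathfrak d)\to E(\mathfrak d')$ be an isomorphism. It maps decomposable vectors onto decomposable vectors, hence coherent vectors onto coherent vectors.

Write $\Psi_a\varepsilon(0)=z_aW(\xi_a)\varepsilon(0)$. Then $\bar z_aW(-\xi_a)\Psi_a$ fixes the vacuum, so it sends $\varepsilon(f)$ to $\varepsilon(Y_af)$ for a continuous bijection $Y_a:\mathcal H_a\to\mathcal H_a'$. The function $\langle Y_af,Y_ag\rangle-\langle f,g\rangle$ is continuous, takes values in $2\pi i\mathbb Z$, and vanishes at the origin. Hence $Y_a$ is unitary, and
$$\Psi_a=z_aW(\xi_a)\mathcal F(Y_a).$$

Apply multiplicativity to exponential vectors and compare the parts of the exponents that are linear in $f$ and $g$. We obtain
$$Y_{a+b}(f+V_ag)=Y_af+V_a'Y_bg.$$
So the $Y_a$ are restrictions of one unitary intertwining $V$ and $V'$. By Theorem 3.2, it is $1\otimes U$, where $U$ intertwines the triples.

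Any such $U$ induces an isomorphism from $E(K,\rho,B,v,\theta)$ onto $E(K',\rho',B',Uv,\theta)$. It therefore remains to decide, for two data with the same triple, when there is an isomorphism of the form $z_aW(\xi_a)$.

**The phase condition.** Comparing the constant parts of the exponents shows that (2) is necessary. By Proposition 4.1, this means $\xi_a=p_a\eta$, with $\eta\in\mathcal D$ and $v'=v-iH(\cdot)\eta$. For any such $\eta$, (12) and (13) give
$$\kappa(a,b)=\operatorname{Im}\langle\rho(a)^*\eta,Q(b)\rho(a)^*\gamma(a)\rangle+\operatorname{Im}\langle\eta,Q(b)\rho(a)^*\gamma'(a)\rangle.\tag{21}$$
The scalar in (20) is $e^{i\mu(a,b)}$, where
$$\mu=\beta_{v'}-\beta_v+\tfrac12(\theta'-\theta)-\kappa.$$

Both products are associative, so $e^{i\mu}$ is a multiplier. Let $\tau$ be its form in (19). Since $\mu$ is continuous and $P\times P$ is connected,
$$\mu(a,b)-\mu(b,a)=\tau(a,b).\tag{22}$$
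Replace $(a,b)$ by $(ta,tb)$, divide by $t^2$, and let $t\downarrow0$. The $\beta$ terms disappear by (16), while
$$t^{-2}\kappa(ta,tb)\longrightarrow\operatorname{Im}\langle B(b)\eta,v(a)+v'(a)\rangle.$$
Therefore
$$\tau=\theta'-\theta-\{\eta,v+v'\}.\tag{23}$$
Phases $z_a$ making $z_aW(\xi_a)$ multiplicative exist exactly when $\tau=0$, and they can then be chosen Borel. This proves the isomorphism criterion.

By (19), twisting $E(\mathfrak d)$ amounts, up to isomorphism, to changing $\theta$ arbitrarily. This gives the projective criterion. ∎

**Proof of Corollary D.** Take $e=(1,1)$. The normalizations force
$$H(x)=(x_1-x_2)H,\qquad B(x)=x_1B+x_2(1-B),\qquad v(x)=(x_1-x_2)v,$$
with $0\le B\le1$. Conditions (4), (5) and $\Omega_v=0$ then hold automatically. Identify $\theta$ with $\theta(e_1,e_2)$. Since $\{\eta,v\}(e_1,e_2)=\operatorname{Im}\langle\eta,v\rangle$, Theorem B gives the result. ∎

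## 7. Proof of Theorem C

**(1)** The spectral theorem gives commuting bounded self-adjoint operators $A(x)=H(x)|H|^{-1}$ on $K_1$. They depend linearly on $x$, and satisfy $A(e)=0$ and $\sum_jA(e_j)^2=1$.

For linear $v$ with $v(e)=0$, write $\ell=\Pi v$ and $v_1=v-\ell$. Condition (5) places no restriction on $\ell$. Since $\operatorname{ran}|H|$ is dense in $K_1$, it is equivalent to
$$A(x)v_1(y)=A(y)v_1(x).$$
This holds exactly when $v_1(x)=A(x)w$ for some $w\in K_1$, namely $w=\sum_jA(e_j)v_1(e_j)$.

So drifts correspond bijectively to pairs $(\ell,w)$. The drift $iH(\cdot)\eta$ corresponds to $(0,i|H|\eta)$. Proposition 4.1 now gives (1).

**Limits at infinity.** Call $x$ *generic* if $\ker H(x)=K_0$. Almost every $x$ is generic. Indeed, if $\nu$ is a finite measure equivalent to the spectral measure of $\rho$, Fubini's theorem gives $\nu\{q\ne0:q\cdot x=0\}=0$ for almost every $x$.

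For generic $x$ and $k\in K_0$, the mean ergodic theorem gives, as $t\to\infty$,
$$t^{-1}\gamma(tx)\to\ell(x),\qquad t^{-1}Q(tx)k\to\Pi B(x)k.\tag{24}$$
The operators $t^{-1}Q(tx)$ are uniformly bounded. The limits in (24) are $\rho$-fixed, so they are unchanged if we apply operators $\rho(y_t)$ with arbitrary $y_t$.

**(2)** For generic $a,b,c\in P$, (15) and (24) give
$$t^{-3}T(ta,tb,tc)\longrightarrow\operatorname{Im}\langle B(c)\ell(a),\ell(b)\rangle.$$
By (18) and trilinearity, $\Omega_v(a,b,c)=\Omega_\ell(a,b,c)$. Generic triples are dense in $P^3$, so $\Omega_v=\Omega_\ell$. Now apply Proposition 5.1.

**(3)** The group $\Lambda^2$ acts transitively on the isomorphism classes within the projective class, by translating $\theta$. By Theorem B, the stabilizer consists of the forms $\{\eta,Uv+v\}$, where $U$ is a unitary commuting with $\rho$ and $B$, $\eta\in\mathcal D$, and
$$v=Uv-iH(\cdot)\eta.$$

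Fix such a pair $(U,\eta)$. Applying $\Pi$ gives $U\ell=\ell$. Apply the phase computation of Section 6 to the drifts $Uv$ and $v$, with both $\theta$-forms zero. Since $\beta_{Uv}=\beta_v$, equations (22) and (23) give the exact identity
$$\kappa(a,b)-\kappa(b,a)=\{\eta,Uv+v\}(a,b)\qquad(a,b\in P).$$
The right side is bilinear, so we may evaluate it by scaling to infinity. For generic $a,b$, (21) and (24) give
$$t^{-2}\kappa(ta,tb)\longrightarrow2\operatorname{Im}\langle B(b)\Pi\eta,\ell(a)\rangle.$$
Hence
$$\{\eta,Uv+v\}=2\{\Pi\eta,\ell\}\in N_\ell.$$
Taking $U=1$ and $\eta\in K_0$ produces every element of $N_\ell$. So the stabilizer is exactly $N_\ell$.

Finally, $\{\eta,\ell\}(x,e)=\operatorname{Im}\langle\eta,\ell(x)\rangle$. Thus $N_\ell=0$ if and only if $\ell=0$.

**(4)** If $|H|$ has a bounded inverse, then $H^2(P,V)=0$ by (1), and the first assertion follows. Otherwise there are two cases.

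If $K_0\ne0$, choose $0\ne k\in K_0$ and a nonzero real functional $\lambda$ with $\lambda(e)=0$. The drifts $r\lambda(\cdot)k$, for $r>0$, have $\Omega=0$. By Theorem B, $\|\ell(x)\|$ is a projective invariant, and it distinguishes them.

If $K_0=0$, choose $w\notin\operatorname{ran}|H|$. The classes $[rw]$, for $r>0$, are admissible by (2). Suppose $r\ne r'$ give projectively isomorphic systems. Then $(r'-rU)w\in\operatorname{ran}|H|$ for some unitary $U$ commuting with $\rho$. The operator $r'-rU$ is invertible, and its inverse commutes with $|H|$. So $w\in\operatorname{ran}|H|$, a contradiction. ∎

### Two examples

*Transitive shifts.* For the shift semigroups on subsets of $\mathbb R^d/G$ studied in [NS, §5], $\rho$ is the regular representation of $\mathbb R^d/(G+\mathbb Re)$. So $K_0$ is $\mathbb C$ or $0$, according as this group is compact or not. Parts (1) and (2) of Theorem C specialize to the two cases computed there.

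*A system isomorphic to all its twists.* Choose a basis $\lambda_1,\dots,\lambda_d$ of functionals that are nonnegative on $P$ and satisfy $\lambda_j(e)=1$. Let $K$ have an orthonormal basis indexed by the pairs $j<l$. Put
$$\rho=1,\qquad B(x)=\operatorname{diag}(\lambda_j(x))_{j<l},\qquad v(x)=(\lambda_l(x)-\lambda_j(x))_{j<l}.$$
All entries are real, so $\Omega_v=0$. Here $\ell=v$, and $N_\ell$ contains every $\lambda_j\wedge\lambda_l$. Hence $N_\ell=\Lambda^2$, and the system is isomorphic to each of its twists. By contrast, a CCR system has $\ell=0$, so it is isomorphic to none of its cohomologically nontrivial twists.

## References

[A] W. Arveson, *Noncommutative Dynamics and E-Semigroups*, Springer, 2003.

[BRSV] T. Bhattacharyya, S. Rastogi, K. B. Sinha and Vijaya Kumar U, *On factorization of the shift semigroup*, arXiv:2306.15343.

[C] J. L. B. Cooper, *One-parameter semigroups of isometric operators in Hilbert space*, Ann. of Math. 48 (1947), 827–842.

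[G] A. Guichardet, *Symmetric Hilbert Spaces and Related Topics*, Lecture Notes in Math. 261, Springer, 1972.

[LR] M. Laca and I. Raeburn, *Extending multipliers from semigroups*, Proc. Amer. Math. Soc. 123 (1995), 355–362.

[MS] S. P. Murugan and S. Sundar, *$E_0^P$-semigroups and product systems*, arXiv:1706.03928; *On the existence of $E_0$-semigroups – the multiparameter case*, arXiv:1710.04649.

[NS] C. H. Namitha and S. Sundar, *Multiparameter decomposable product systems*, arXiv:2212.09414.

[S] S. Sundar, *Arveson's characterisation of CCR flows: the multiparameter case*, arXiv:1906.05493.

[SS] P. Sarkar and S. Sundar, *Induced isometric representations*, arXiv:2308.07135.

[V] V. S. Varadarajan, *Geometry of Quantum Theory*, 2nd ed., Springer, 1985.
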